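# COVARIATE-ADJUSTED NONLINEAR REGRESSION WITH ADDITIVE ERRORS OF UNKNOWN DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We study nonlinear regression when the response and predictors are multiplied by unknown functions of an observed confounder and are then recorded with additive errors. The joint distribution of the errors is unknown, and there are no replicates or validation data. We show that the distortion itself supplies the missing information. The regression function is identified for all light-tailed distributions exactly when certain monomials in the distorting functions are nonconstant. Under a slightly stronger condition, with bounded predictors and bounded or ordinary smooth errors, every regular real-analytic regression model has a root $n$-consistent and asymptotically normal estimator. The predictors need no density, and their characteristic function is unrestricted. Under Gaussian errors the same holds for entire functions of order less than two and their ratios. For expectations of functions of the predictors we prove a dichotomy: analytic functions can be estimated at the rate $n^{-1/2}$ under every bounded error distribution, whereas every other continuous function admits no polynomial rate under some such distribution. Finally, we construct an empirical likelihood ratio with a chi-squared limit.

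**1. Introduction.** This paper concerns the model

$$
(1)\qquad \begin{cases} Y=f(X,\beta)+\varepsilon,\\ \widetilde Y=\psi(U)Y+\eta_0,\\ \widetilde X_r=\phi_r(U)X_r+\eta_r,\qquad r=1,\dots,q.\end{cases}
$$

Only $(U,\widetilde Y,\widetilde X)$ is observed, on $n$ independent subjects. The function $f$ is given and $\beta\in\Theta\subset\mathbb R^p$ is to be estimated. The distorting functions $\psi,\phi_r$ and the distributions of $(Y,X)$ and $\eta=(\eta_0,\dots,\eta_q)$ are unknown. The components of $\eta$ may depend on one another in any way, and $\varepsilon$ may be heteroscedastic.

The case $\eta=0$ was introduced for linear $f$ by Şentürk and Müller (2005). It was treated for nonlinear $f$ by Cui, Guo, Lin and Zhu (2009) and nonparametrically by Delaigle, Hall and Zhou (2016). Zhang (2019) added shifts that are functions of $U$. In all these models the latent variables can be recovered once the distortions are known. That is seldom true of laboratory data. In the application of Cui et al. (2009), filtration rate and serum creatinine are distorted by body surface area, but both are also subject to assay error. Those authors proposed the addition of measurement errors in their concluding remarks, and they left the nonlinear case as an open challenge.

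The literature on measurement error explains the difficulty. Even for a known error distribution, the root $n$ results of Butucea and Taupin (2008) require a nonvanishing characteristic function and a weighted version of $f$ that is smoother than the error density. For an unknown distribution, Schennach (2004, 2007) uses a replicate or an instrument, again with conditions on characteristic functions. Schennach and Hu (2013) and Gassiat, Le Corff and Lehéricy (2022) obtain identification without such data, but they need the noise in the response to be independent of the predictor and of its error. None of this applies to (1). In particular, $U$ is not an instrument in the usual sense, because it is independent of $X$.

Our approach uses the fact that $U$ rescales the signal and leaves the error unchanged. Suppose, for illustration, that we can sample both $W=X+\eta$ and $W'=aX+\eta$, where $0<a<1$. For independent copies of these variables,

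$$
(2)\qquad X+\sum_{j\ge0}a^jW_j'\ \overset{\mathcal D}{=}\ \sum_{j\ge0}a^jW_j .
$$

Both series have observable distributions. The unknown error has thus been replaced by the synthetic error $N=\sum a^jW_j'$. To estimate $\mathbb E[g(X)]$, it then suffices to solve $\mathbb E[h(x+N)]=g(x)$. The characteristic function of $N$ may have many zeros and may decay very fast. Nevertheless, a smooth solution exists on a compact box whenever $N$ is bounded and $g$ is analytic.

That a change of scale can separate signal from noise is known from Beran and Hall (1992) and from Meister, Stadtmüller and Wagner (2010). The latter paper, which is the closest to ours, estimates a density at nonparametric rates from samples with two error levels. Here the scales are unknown functions, the variables are multivariate, and the aim is inference at the parametric rate. The solvability of convolution equations with analytic right-hand sides belongs to the theory of Ehrenpreis (1960), Hörmander (1962) and Martineau (1967). We prove the version that we need.

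Series such as (2) occur only in the proofs. The estimator is the intercept of a ridge regression whose penalty needs no tuning. It never divides by an estimated distortion, so the distorting functions may vanish or change sign. This addresses a second question raised by Cui et al. (2009).

Section 2 characterizes identifiability. Section 3 defines the estimator and gives its large sample behavior, together with a converse. Section 4 constructs confidence regions, and Section 5 discusses what remains open. Regularity conditions and proofs are collected in the Appendix.

**2. Identifiability.** Put $Z=(Y,X)$, $W=(\widetilde Y,\widetilde X)$ and $D=(\psi(U),\phi_1(U),\dots,\phi_q(U))$. For $v=(v_0,\dots,v_q)$, write $v_*=(v_1,\dots,v_q)$. Products and quotients of vectors are coordinatewise, a dot denotes the bilinear scalar product, and $v^\gamma=\prod_r v_r^{\gamma_r}$. Thus $W=DZ+\eta$. We assume throughout that

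(a) $D$ is bounded, $\mathbb E[D_r]=1$ and $\zeta_r=\mathbb E[Z_r]\ne0$ for $0\le r\le q$;

(b) $U$, $Z$ and $\eta$ are mutually independent;

(c) $\mathbb E[\eta]=0$ and $\mathbb E[\varepsilon\mid X]=0$.

The parametric form of $\mathbb E[Y\mid X]$ is not used before Theorem 4. Since $\mathbb E[W\mid U]=D\zeta$ and $\mathbb E[W]=\zeta$, the distortions are identified.

Let $(D',W')$ come from a second subject and let $Z^\circ$ be an independent copy of $Z$. Conditionally on $(D,D')$,

$$
(3)\qquad DZ^\circ+W'\ \overset{\mathcal D}{=}\ D'Z^\circ+W .
$$

Indeed, each side is the sum of a copy of $Z$ scaled by $D$, an independent copy scaled by $D'$, and one error. Identity (3) resembles the cross relation used in blind channel identification [Xu, Liu, Tong and Kailath (1995)].

For a triple $k=(k_0,k_1,\kappa)$ of two functions and a number, write $k(d,d',v)=k_0(d,d',v_*)+v_0k_1(d,d',v_*)$. For $z=(y,x)$, define

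$$
(4)\qquad (Tk)(z)=\mathbb E\big[k(D,D',Dz+W')-k(D,D',D'z+W)\big]+\kappa(y-\mathbb E[\widetilde Y]).
$$

The operator $T$ is determined by the distribution of the data. With $\mu(g)=\mathbb E[g(Z)]$, identity (3) gives

$$
(5)\qquad \mu(Tk)=0 .
$$

Consequently, if $g=\theta+Tk$ for a constant $\theta$, then $\mu(g)=\theta$.

THEOREM 1. *Consider the distributions of $Z$ and $\eta$ for which $Y$ and $\eta_0$ have finite variances and $|X|$ and $|\eta_*|$ have some finite exponential moment. Given the distortions, the distribution of $X$ and the function $\mathbb E[Y\mid X]$ are identified at every member of this class if and only if*

$$
(6)\qquad \text{for every }\gamma\in\{0,1,2,\dots\}^q\setminus\{0\},\text{ neither }D_*^\gamma\text{ nor }D_0D_*^\gamma\text{ is a.s. constant.}
$$

*If* (6) *fails, two specifications with different regression functions give the same distribution of $(U,W)$.*

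With one predictor and positive distortions, (6) says that $\phi_1$ is not constant and that $\psi$ is not proportional to a negative integer power of $\phi_1$. The response need not be distorted at all.

**3. Point estimation and large sample behavior.** From now on, $X$ lies in a known compact box $K$. Let $\mathcal G$ be the Hilbert space of functions $g(y,x)=g_0(x)+yg_1(x)$ with $g_0,g_1$ in the Sobolev space $H^q(K)$. Fix $\rho\in(0,2)$, put $s=3q+5$ and $\langle v\rangle=(1+|v|^2)^{1/2}$, and let $\mathcal H$ be the Hilbert space of triples $k$ with

$$
\|k\|^2=\sum_{l=0}^1\big\|k_l\,e^{-\langle\cdot\rangle^\rho}\big\|^2_{H^s(\mathbb R^{3q+2})}+\kappa^2<\infty .
$$

We call $g\in\mathcal G$ *admissible* in any of the following cases:

(E1) $\eta_*$ is bounded, and $g_0,g_1$ are real-analytic on a neighborhood of $K$;

(E2) $|\mathbb E[e^{it\cdot\eta_*}]|\ge c(1+|t|)^{-b}$ for some $b,c>0$ and all $t$, and $g_0,g_1$ are real-analytic on a neighborhood of $K$;

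(E3) $\eta_*$ is sub-Gaussian, $\rho>1$, and $g_0,g_1$ are entire of order less than $\rho$.

Case (E1) allows every bounded distribution, whether discrete, singular or infinitely smooth. Case (E2) includes Laplace errors, for which we take $\rho<1$. Case (E3) includes Gaussian errors. The next proposition is the main step of the paper.

PROPOSITION 1. *Under conditions* (A1)–(A3) *of the Appendix, every admissible $g$ and every polynomial $g\in\mathcal G$ can be written as $g=\mu(g)+Tk$ with $k\in\mathcal H$.*

We denote the solution of least norm by $k_g$.

To estimate $T$, divide the range of $U$ into $J_n$ cells. Let $\hat D_i$ be the average of the $W_j$ in the cell of $U_i$, divided by the overall average $\bar W$. Let $\chi$ be a smooth, compactly supported function that equals one on a known cube containing the range of $D$. Define operators from $\mathcal H$ to $\mathcal G$ by

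$$
[L(d,w,d',w')k](z)=\chi(d)\chi(d')\{k(d,d',dz+w')-k(d,d',d'z+w)\}+\kappa(y-w_0),
$$

$$
\Psi(d,w,d',w')=\tfrac12\{L(d,w,d',w')+L(d',w',d,w)\},\qquad \hat T=\frac1{n^2}\sum_{i,j}\Psi(\hat D_i,W_i,\hat D_j,W_j).
$$

Our estimator $\hat\mu(g)$ of $\mu(g)$ is given by

$$
(7)\qquad (\hat\mu(g),\hat k_g)=\mathop{\arg\min}_{\theta\in\mathbb R,\ k\in\mathcal H}\ \big\{n\|g-\theta-\hat Tk\|^2+\|k\|^2\big\}.
$$

Explicitly, $\hat\mu(g)=\langle\hat v,g\rangle_{\mathcal G}/\langle\hat v,1\rangle_{\mathcal G}$, where $\hat v=(I+n\hat T\hat T^*)^{-1}1$. Hence $\hat\mu$ is linear, and one linear equation serves for all $g$.

THEOREM 2. *Assume* (A1)–(A4), *and let $g\in\mathcal G$ be admissible or a polynomial. Then*

$$
(8)\qquad \sqrt n\{\hat\mu(g)-\mu(g)\}=\frac1{\sqrt n}\sum_{i=1}^n\xi_i(g)+o_P(1).
$$

*Here $\xi_i(g)=-\mu(S_ik_g)$, with $S_i$ defined in* (15). *The $\xi_i(g)$ are independent and identically distributed, have finite variance, and satisfy*

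$$
(9)\qquad \mathbb E[\xi_i(g)\mid Z_i]=g(Z_i)-\mu(g).
$$

REMARK 1. Range conditions such as $g-\mu(g)\in T\mathcal H$ are the usual hypothesis for root $n$ estimation in ill-posed problems. See Santos (2011), Severini and Tripathi (2012) and, for latent variables, Bonhomme (2012) and Argañaraz and Escanciano (2025). Proposition 1 proves this condition, for every distribution of $X$. The form of (7) is that of the control functionals of Oates, Girolami and Chopin (2017), with an estimated operator.

The class of functions in (E1) cannot be enlarged, whatever estimator is used.

THEOREM 3. *Fix the distribution of $U$ and the distortions. Let $g$ be a continuous function on $K$ with no real-analytic extension to a neighborhood of $K$. Then there is a bounded error distribution with the following property. For every sequence of estimators $\hat\theta_n$, even one that knows this distribution and the distortions, there is a distribution of $X$ on $K$ under which*

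$$
\hat\theta_n-\mathbb E[g(X)]=O_P(n^{-c})\quad\text{holds for no }c>0 .
$$

We now turn to $\beta$, whose true value is $\beta^0$. Write $\dot f=\partial f/\partial\beta$, choose a weight function $\omega$, and set

$$
g_\beta(y,x)=\omega(x,\beta)\,\dot f(x,\beta)\,\{y-f(x,\beta)\}.
$$

The choice $\omega=1$ gives the least squares equations. Let $\tilde\beta$ minimize $\hat\mu\{f^2(x,\beta)-2yf(x,\beta)\}$ over $\Theta$. Let $\hat\beta$ be a root of

$$
(10)\qquad \hat\mu(g_\beta)=0
$$

nearest to $\tilde\beta$, with $\hat\beta=\tilde\beta$ if there is no root. Operations on $g_\beta$ are applied to each component.

THEOREM 4. *Assume* (A1)–(A5), *and suppose that the components of $g_{\beta^0}$ are admissible. Then*

$$
\sqrt n(\hat\beta-\beta^0)\xrightarrow{\mathcal D}N(0,\Lambda^{-1}\Omega\Lambda^{-1}),
$$

*where $\Lambda=\mathbb E[(\omega\dot f\dot f^\tau)(X,\beta^0)]$, and $\Omega=\operatorname{Var}[\xi_1(g_{\beta^0})]$ is positive definite.*

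Apart from smoothness, (A5) lists the conditions that would be needed if $(Y,X)$ were observed directly. The measurement errors add no rank condition.

EXAMPLE 3.1. Cui et al. (2009) fitted the functions

$$
\beta_1(1-e^{-\beta_2x}),\qquad \beta_1(1+x)^{\beta_2},\qquad \beta_1e^{-\beta_2x-\beta_3x^2}+\beta_4 .
$$

If $K\subset(-1,\infty)$, all three are covered under bounded or ordinary smooth errors, with $\omega=1$. The first is also covered under sub-Gaussian errors.

EXAMPLE 3.2. Let $f=a/b$, where $b>0$ on $K$, and $a$, $b$, $\dot a$, $\dot b$ are entire in $x$ of order less than $\rho\in(1,2)$. The weight $\omega=b^3$ gives $g_\beta=(b\dot a-a\dot b)(by-a)$, to which (E3) applies. Logistic and Michaelis–Menten regression can therefore be fitted at the parametric rate under unknown sub-Gaussian errors.

**4. Empirical likelihood confidence regions.** The matrix $\Omega$ reflects the estimation of both $D$ and $T$. Following the idea of Bravo, Escanciano and Van Keilegom (2020), we apply empirical likelihood to estimated influence values. Put

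$$
\hat\Psi_i=\frac1n\sum_j\Psi(\hat D_i,W_i,\hat D_j,W_j),\qquad \hat G_{ir}=\frac1n\sum_j\partial_{d_r}\Psi(\hat D_i,W_i,\hat D_j,W_j).
$$

Let $\hat\Gamma_{ir}$ be the average of the $\hat G_{jr}$ in the cell of $U_i$, and define

$$
(11)\qquad \hat S_i=2(\hat\Psi_i-\hat T)+2\sum_{r=0}^q\Big\{\hat\Gamma_{ir}\Big(\frac{W_{ir}}{\bar W_r}-\hat D_{ir}\Big)-\Big(\frac1n\sum_j\hat\Gamma_{jr}\hat D_{jr}\Big)\Big(\frac{W_{ir}}{\bar W_r}-1\Big)\Big\}.
$$

These operators sum to zero. Hence the vectors $\hat\xi_i(\beta)=\hat\mu(g_\beta-\hat S_i\hat k_{g_\beta})$ have average $\hat\mu(g_\beta)$. Set

$$
\hat l(\beta)=-2\max\Big\{\sum_i\log(np_i):p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_i\hat\xi_i(\beta)=0\Big\}.
$$

THEOREM 5. *Under the conditions of Theorem* 4, $\hat l(\beta^0)\xrightarrow{\mathcal D}\chi^2_p$.

If $c_\alpha$ is the upper $\alpha$ quantile of $\chi_p^2$, the region $\{\beta:\hat l(\beta)\le c_\alpha\}$ therefore has asymptotic coverage $1-\alpha$.

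**5. Concluding remarks.** A varying multiplicative distortion can take the place of a replicate or an instrument in nonlinear regression with measurement error. Our results have several limits.

The limit theorems hold at each fixed distribution, and we do not claim uniformity or efficiency. The variance may be large when the distortions vary little, and finite sample performance has not been examined. The estimation theory needs bounded predictors, although $Y$ and $\eta_0$ need only six moments. Theorem 3 concerns expectations, and does not exclude root $n$ estimation in a particular nonanalytic regression model.

For positive distortions and one predictor, (A2)–(A3) are equivalent to the identifiability condition (6). For several predictors, (A2) excludes real exponents while (6) excludes only integer ones. The rates in this gap remain to be determined.

## APPENDIX

We use the following conditions.

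(A1) $X$ lies in a known compact box $K$ with nonempty interior, and $\max_r|D_r|\le\bar d$ for a known $\bar d$. Moreover, $\mathbb E[Y^6+\eta_0^6]<\infty$, and $\mathbb E[\exp(c|\eta_*|^\rho)]<\infty$ for every $c>0$.

(A2) The event that no coordinate of $D$ vanishes has positive probability. There is no nonzero $\alpha\in[0,\infty)^q$ for which $\prod_{r=1}^q|\phi_r(U)|^{\alpha_r}$ is a.s. constant on this event.

(A3) There is no nonzero $\gamma\in\{0,1,2,\dots\}^q$ for which $D_0D_*^\gamma$ is a.s. constant.

(A4) The cells are nonrandom, $J_n=o(n^{1/2})$, and $\mathbb E|D-\mathbb E[D\mid\text{cell of }U]|^2=o(n^{-1/2})$.

(A5) $\Theta$ is compact with $\beta^0$ in its interior, and $f,\omega$ are smooth on a neighborhood of $K\times\Theta$. For $\beta\ne\beta^0$, $\mathbb E[\{f(X,\beta)-f(X,\beta^0)\}^2]>0$. The matrices $\Lambda$ and $\operatorname{Var}[g_{\beta^0}(Z)]$ are nonsingular.

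Conditions (A2)–(A3) imply (6). They hold, for example, if $U$ is a nondegenerate scalar, the $\phi_r$ are positive and strictly increasing, and $\psi$ is positive and nondecreasing. Condition (A4) can be met if $U$ takes finitely many values. It can also be met if $U$ is a bounded scalar and the distortions are Hölder continuous with exponent above $1/2$.

Below, $C$ denotes a constant that may change from line to line. We first prove two lemmas. The first is of the classical type mentioned in Section 1.

LEMMA A.1. *Let $N$ be a random vector in $\mathbb R^q$. The equation*

$$
(12)\qquad \mathbb E[h(x+N)]=g(x),\qquad x\in K,
$$

*has a real solution in each of the following cases.*

(i) *$N$ is bounded and $g$ is real-analytic near $K$. One can take $h(x)=\int e^{it\cdot x}\hat h(t)\,dt$ with $\int|\hat h(t)|^2e^{|t|^{1/2}}dt<\infty$.*

(ii) *$N$ is sub-Gaussian, $1<\rho_2<2$, and $g$ is real on $K$ and entire of order less than $\rho_2$. For any prescribed $m$, one can take $h\in C^m$ with all derivatives up to order $m$ bounded by $C\exp(2\langle x\rangle^{\rho_2})$.*

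PROOF. In case (i), let $\mathcal S$ be the complex Hilbert space with squared norm $\int|\hat h|^2e^{|t|^{1/2}}dt$. In case (ii), give $\mathcal S$ the norm $\|he^{-\langle\cdot\rangle^{\rho_2}}\|_{H^{m+q}}$. Each finite complex measure $\delta$ on $K$ defines a bounded functional $\ell_\delta(h)=\int\mathbb E[h(x+N)]\,\delta(dx)$ on $\mathcal S$.

It suffices to prove that $|\delta(g)|\le C$ whenever $\|\ell_\delta\|\le1$. The map $\ell_\delta\mapsto\delta(g)$ is then well defined and bounded, so it is evaluation at some $h\in\mathcal S$. Taking point masses and real parts gives (12).

Let $\|\ell_\delta\|\le1$. For $z\in\mathbb C^q$, put $F(z)=\int e^{z\cdot x}\delta(dx)$ and $M(z)=\mathbb E[e^{z\cdot N}]$.

We shall use the following inequality. Let $u,v$ be subharmonic on $\mathbb C^q$ and let $G,H$ be continuous, with $v\le H$ and $u+v\le G+H$. If $|z-z_0|\le R$, then

$$
(13)\qquad u(z)\le\sup_{B(z,R)}G+4^q\Big\{\sup_{B(z_0,2R)}H-v(z_0)\Big\}.
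$$

To see this, bound $u(z)$ by the average of $G+(H-v)$ over $B(z,R)$. Since $H-v\ge0$, its average over that ball is at most $4^q$ times its average over $B(z_0,2R)$. The average of $v$ over the larger ball is at least $v(z_0)$.

STEP 1. *Proof of* (ii). Let $\rho'=\rho_2/(\rho_2-1)>2$. Applying $\ell_\delta$ to $e^{z\cdot x}$ gives $\log|FM|\le C(1+|z|^{\rho'})$. Also $\log|M|\le C(1+|z|^2)$ and $M(0)=1$. By (13) with $z_0=0$,

$$
\log|F(z)|\le C(1+|z|^{\rho'}).
$$

Cauchy's inequalities at radius $|\gamma|^{1/\rho'}$ now yield $|\delta(x^\gamma)|=|\partial^\gamma F(0)|\le C^{|\gamma|+1}|\gamma|^{|\gamma|/\rho_2}$. The Taylor coefficients of $g$ are bounded by $C^{|\gamma|+1}|\gamma|^{-|\gamma|/\rho_1}$ for some $\rho_1<\rho_2$. Summing the Taylor series proves $|\delta(g)|\le C$.

STEP 2. *A bound for $F$ in case* (i). Let $H_K$ and $H_N$ be the support functions of $K$ and of the support of $N$, evaluated at $\operatorname{Re}z$. We claim that for every $\epsilon>0$ there is a $C_\epsilon$, independent of $\delta$, such that

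$$
(14)\qquad |F(z)|\le C_\epsilon\exp\{H_K(z)+\epsilon|z|\}.
$$

Convolve the indicator of the $\epsilon/2$-neighborhood of $K+\operatorname{supp}N$ with a mollifier of Gevrey order $3/2$ supported in $B(0,\epsilon/2)$. The result $\chi_\epsilon$ equals one on $K+\operatorname{supp}N$ and satisfies

$$
\Big|\int\chi_\epsilon(x)e^{z\cdot x}dx\Big|\le C_\epsilon\exp\{H_K(z)+H_N(z)+\epsilon|\operatorname{Re}z|-|\operatorname{Im}z|^{1/2}\}.
$$

This bounds the norm of $\chi_\epsilon e^{z\cdot x}$ in $\mathcal S$. Applying $\ell_\delta$ to that function gives

$$
\log|F(z)M(z)|\le H_K(z)+H_N(z)+2\epsilon|z|+C_\epsilon\qquad\text{for every }\epsilon>0 .
$$

Since $\log|M|\le H_N$ and $M(0)=1$, (13) implies $\log|F(z)|\le C(1+|z|)$.

Suppose that (14) fails for some $\epsilon$. Then there are such transforms $F_j$ and points $z_j$ with $t_j=|z_j|\to\infty$ and $\log|F_j(z_j)|\ge H_K(z_j)+\epsilon t_j$. The plurisubharmonic functions

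$$
u_j(z)=t_j^{-1}\log|F_j(t_jz)|,\qquad v_j(z)=t_j^{-1}\log|M(t_jz)|
$$

are locally uniformly bounded above, and neither sequence has a subsequence tending locally uniformly to $-\infty$. By Theorem 4.1.9 of Hörmander (1983), they converge in $L^1_{\rm loc}$, along a subsequence, to subharmonic functions $u$ and $v$, which are again plurisubharmonic. The same theorem gives Hartogs' inequality

$$
\limsup_j\sup_E(u_j-G)\le\sup_E(u-G)
$$

for compact $E$ and continuous $G$, and likewise for $v_j$. We have $v\le H_N$ and $u+v\le H_K+H_N$ almost everywhere, and hence everywhere.

For real $\xi$, $t^{-1}\log\mathbb E[e^{t\xi\cdot N}]\to H_N(\xi)$ as $t\to\infty$. Thus $v(\xi)=H_N(\xi)$. On the half-plane $\operatorname{Re}\lambda>0$, the subharmonic function $v(\lambda\xi)-H_N(\xi)\operatorname{Re}\lambda$ is nonpositive and vanishes at $\lambda=1$. It therefore vanishes identically. By upper semicontinuity, $v=H_N$ at every point $\lambda\xi$ with $\operatorname{Re}\lambda\ge0$. For any such point $z_0$, (13) yields

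$$
u(z)\le H_K(z)+C|z-z_0|.
$$

Now fix real $\xi,\xi'$, and consider $w(\lambda)=u(\lambda\xi+i\xi')-H_K(\xi)\operatorname{Re}\lambda$. Taking $z_0=\lambda\xi$ shows that $w\le C|\xi'|$ on the right half-plane. On the imaginary axis the argument of $u$ is purely imaginary, so we may take $z_0=z$ and obtain $w\le0$. The Phragmén–Lindelöf principle gives $w(1)\le0$. Thus $u\le H_K$ on $\mathbb C^q$. This contradicts Hartogs' inequality on the unit sphere, and (14) follows.

STEP 3. *Completion of* (i). Write $K=\prod_r I_r$. Choose $\epsilon$ so that $g$ is holomorphic near the product of the closed complex $2\epsilon$-neighborhoods of the $I_r$. If $w_r$ is at distance $2\epsilon$ from $I_r$, there is a complex number $\omega_r$ of modulus one with $\operatorname{Re}\,\omega_r(w_r-x)\ge2\epsilon$ for $x\in I_r$. Then

$$
\int\prod_r(w_r-x_r)^{-1}\delta(dx)=\Big(\prod_r\omega_r\Big)\int_{[0,\infty)^q}e^{-\sum t_r\omega_rw_r}F(t_1\omega_1,\dots,t_q\omega_q)\,dt .
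$$

By (14), the integrand has modulus at most $C_\epsilon e^{-\epsilon\sum t_r}$. Cauchy's formula in each variable gives $|\delta(g)|\le C$. $\square$

For the second lemma, let $\Psi_1(d,w)=\mathbb E[\Psi(d,w,D',W')]$, $\Gamma_r(d)=\mathbb E[(\partial_{d_r}\Psi_1)(d,dZ+\eta)]$ and $e_i=W_i/\zeta-D_i$. Define

$$
(15)\qquad S_i=2\{\Psi_1(D_i,W_i)-T\}+2\sum_{r=0}^q\Big\{\Gamma_r(D_i)e_{ir}-\mathbb E[\Gamma_r(D)D_r]\Big(\frac{W_{ir}}{\zeta_r}-1\Big)\Big\}.
$$

LEMMA A.2. *Assume* (A1) *and* (A4). *In the Hilbert–Schmidt norm, the $S_i$ are centered and square integrable, and*

$$
\hat T-T=\frac1n\sum_iS_i+o_P(n^{-1/2}),\qquad \frac1n\sum_i\|\hat S_i-S_i\|^2=o_P(1).
$$

PROOF. STEP 1. *Smoothness of $\Psi$.* By Sobolev embedding, the derivatives of $k_0,k_1$ up to order $q+3$ are bounded by $C\|k\|\exp(2\langle\cdot\rangle^\rho)$. Suppose that an operator $A:\mathcal H\to\mathcal G$ satisfies $|\partial^\alpha(Ak)_l(x)|\le b\|k\|$ for $|\alpha|\le q$, $l=0,1$ and $x\in K$. Summing over an orthonormal basis shows that its Hilbert–Schmidt norm is at most $Cb$.

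It follows that $\Psi$ is twice continuously differentiable in that norm. At $w=W_i$ and $w'=W_j$, its derivatives of orders zero to two are bounded, uniformly in $d,d'$, by $F_iF_j$, where

$$
F_i=C(1+|Y_i|+|\eta_{i0}|)\exp(C|\eta_{i*}|^\rho).
$$

The $F_i$ are independent of the $U_j$ and have five finite moments. We may assume that they dominate $|Z_i|$, $|W_i|$ and $|e_i|$. The same bounds show that $T$ is bounded and that $\Gamma_r$ is Lipschitz on $[-\bar d,\bar d]^{q+1}$. This step uses only (A1).

STEP 2. *The estimated distortions.* For sequences indexed by $i\le n$, let $\|\cdot\|_m$ be the empirical $L^m$ norm and $\langle\cdot,\cdot\rangle_n$ the average of products. Let $\Pi$ denote averaging within cells, and put $\Pi^\perp=I-\Pi$. Then

$$
\hat D_i-D_i=\Delta_i+(D_i+\Delta_i)t_n,\qquad \Delta=\Pi e-\Pi^\perp D,
$$

where $t_n=\zeta/\bar W-1=-(\bar W/\zeta-1)+O_P(n^{-1})$. By (A4) and the Lipschitz property, $\|\Pi^\perp D\|_2^2$ and $\|\Pi^\perp\Gamma_r(D)\|_2^2$ are $o_P(n^{-1/2})$.

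Given all the $U_j$, the $e_i$ are independent and centered. If the cell of $U_i$ contains $n_i$ observations, the conditional mean of $F_i|(\Pi e)_i|^2$ is therefore at most $C/n_i$. Since $\sum_i1/n_i\le J_n$,

$$
(16)\qquad \frac1n\sum_iF_i\big(|\Delta_i|^2+|\hat D_i-D_i|^2\big)=o_P(n^{-1/2}).
$$

STEP 3. *The expansion.* Expand $\hat T$ about the $D_i$. By (16), the second order remainder is $o_P(n^{-1/2})$. By Hoeffding's decomposition, the term of order zero equals

$$
T+\frac2n\sum_i\{\Psi_1(D_i,W_i)-T\}+O_P(n^{-1}).
$$

Put $G_{ir}=\partial_{d_r}\Psi_1(D_i,W_i)$. The averages $n^{-1}\sum_j\partial_{d_r}\Psi(D_i,W_i,D_j,W_j)$ differ from $G_{ir}$ by $O_P(n^{-1/2})$ in $\|\cdot\|_2$. The first order term is therefore

$$
2\sum_r\big\{\langle G_r,\Delta_r\rangle_n+\mathbb E[\Gamma_r(D)D_r]\,t_{nr}\big\}+o_P(n^{-1/2}).
$$

Drop the index $r$ and write $G=\Gamma+G^\circ$, where $\Gamma_i=\Gamma_r(D_i)$ and $G^\circ$ is centered given the $U_j$. Then

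$$
\langle G,\Delta\rangle_n=\langle\Gamma,e\rangle_n-\langle\Pi^\perp\Gamma,e\rangle_n-\langle G^\circ,\Pi^\perp D\rangle_n-\langle\Pi^\perp\Gamma,\Pi^\perp D\rangle_n+\langle\Pi G^\circ,\Pi e\rangle_n .
$$

The second and third terms on the right have conditional mean zero and conditional variance $o_P(n^{-1})$. By the Cauchy–Schwarz inequality, the fourth is $o_P(n^{-1/2})$ and the fifth is $O_P(J_n/n)$. This proves the first assertion.

STEP 4. *Consistency of $\hat S_i$.* A sequence that is $o_P(1)$ in $\|\cdot\|_2$ and $O_P(1)$ in $\|\cdot\|_5$ is $o_P(1)$ in $\|\cdot\|_4$. Since $\Pi$ contracts all these norms, $\|\hat D-D\|_4=o_P(1)$. The derivative bounds then show that $\hat\Psi_i-\Psi_1(D_i,W_i)$ and $\hat G_i-G_i$ are $o_P(1)$ in $\|\cdot\|_2$. Hence

$$
\hat\Gamma-\Gamma=\Pi(\hat G-G)+\Pi G^\circ-\Pi^\perp\Gamma
$$

is $o_P(1)$ in $\|\cdot\|_2$. It is $O_P(1)$ in $\|\cdot\|_5$, and so $o_P(1)$ in $\|\cdot\|_4$. Comparing (11) with (15) by Hölder's inequality finishes the proof. $\square$

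PROOF OF THEOREM 1. Assume (6). Let $\gamma=(\gamma_0,\gamma_*)$ with $\gamma_0\in\{0,1\}$ and $\gamma_*\ne0$. For $k(d,d',v)=(d^\gamma-d'^\gamma)v^\gamma$ and $\kappa=0$, (4) gives

$$
(17)\qquad (Tk)(z)=2\operatorname{Var}[D^\gamma]\,z^\gamma+\sum_{\gamma'\le\gamma,\ \gamma'\ne\gamma}c_{\gamma'}z^{\gamma'} .
$$

The leading coefficient is positive by (6). The choice $k=(0,0,1)$ gives $y-\mathbb E[\widetilde Y]$. By induction, every polynomial that is affine in $y$ has the form $\theta+Tk$ with $k$ polynomial. By (5), all the moments $\mathbb E[X^\alpha]$ and $\mathbb E[YX^\alpha]$ are identified. The measures $P(X\in\cdot)$ and $\mathbb E[Y;X\in\cdot]$ have exponential moments, so they are determined by their moments.

Conversely, suppose that (6) fails at $\gamma$. Then $D^\alpha=c$ a.s. for $\alpha=(1,\gamma)$ or for $\alpha=(0,2\gamma)$. In both cases $|\alpha|\ge2$. Let $p$ be the product of $q+1$ standard logistic densities, let $\mathbf 1=(1,\dots,1)$, and put $\bar p=\{p(\cdot-\mathbf 1)+p(\cdot-2\cdot\mathbf 1)\}/2$. Consider the following two pairs of densities for $(Z,\eta)$:

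$$
(\bar p+\epsilon\,\partial^\alpha\bar p,\ p)\qquad\text{and}\qquad(\bar p,\ p+\epsilon c\,\partial^\alpha p).
$$

Since $|\partial^\alpha p|\le Cp$, these are densities with exponential tails for small $\epsilon>0$. The perturbations do not change the means. Given $U$, either perturbation multiplies the characteristic function of $W$ by $1+\epsilon c(-it)^\alpha$. The two observed distributions therefore coincide.

Let $p_0$ be the $x$-marginal of $p$ and put $p_l=p_0(\cdot-l\mathbf 1)$. The second pair has regression function $(p_1+2p_2)/(p_1+p_2)$. If $\alpha=(1,\gamma)$, passing to the first pair subtracts the nonzero function $\epsilon\,\partial^\gamma(p_1+p_2)$ from the numerator and leaves the denominator unchanged.

If $\alpha=(0,2\gamma)$, it multiplies $p_l$ by $1+\epsilon r(\cdot-l\mathbf 1)$, where $r=\partial^{2\gamma}p_0/p_0$. The regression function is then unchanged only if $r$ is invariant under translation by $\mathbf 1$. Because $r(x+t\mathbf 1)\to1$ as $t\to\infty$, this would force $r\equiv1$, contradicting $\int\partial^{2\gamma}p_0=0$. $\square$

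PROOF OF PROPOSITION 1. Polynomial triples belong to $\mathcal H$, so (17) settles the polynomial case. Let $g$ be admissible.

STEP 1. *A contracting sequence of distortions.* Let $\mathcal D$ consist of the support points of $D$ that have no zero coordinate, and put $\ell(d)=(\log|d_r|)_{r=1}^q$. By (A2), no nonzero nonnegative vector is orthogonal to all the differences $\ell(d')-\ell(d)$ with $d,d'\in\mathcal D$. By Gordan's alternative, some finite linear combination of these differences has all its coordinates negative.

Approximate its coefficients by rationals, clear denominators, and exchange $d$ and $d'$ where necessary. This gives pairs $(d_j,d_j')$ in $\mathcal D$, $1\le j\le J$, with

$$
\prod_{j=1}^J|d'_{jr}/d_{jr}|<1,\qquad r=1,\dots,q .
$$

Choose smooth functions $\pi_j,\pi_j'\ge0$, supported in small neighborhoods of $d_j,d_j'$, with $\mathbb E[\pi_j(D)]=\mathbb E[\pi'_j(D)]=1$. Extend them periodically in $j$.

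On an auxiliary probability space, let $D_j,D_j'$, $j\ge1$, be independent, with densities $\pi_j,\pi_j'$ relative to the distribution of $D$. Denote this whole sequence by $\mathbf D$. Put

$$
B_0=\mathbf 1,\qquad Q_j=B_{j-1}/D_j,\qquad B_j=Q_jD_j' .
$$

If the neighborhoods are small enough, there are constants $a<1<A$ such that

$$
(18)\qquad |B_{j*}|+|Q_{j*}|\le Ca^j,\qquad |B_{j0}|+|Q_{j0}|\le CA^j
$$

for all values of $\mathbf D$ in the supports of the weights. Fix an integer $m\ge1$ with $Aa^m<1$.

Using independent copies of $Z$ and $\eta$, and the reflection $\sigma(y,x)=(-y,x)$, define

$$
W_j=D_jZ_j+\eta_j,\qquad W_j'=D_j'Z_j'+\eta_j',\qquad W_j''=\sigma(D_j'Z_j''+\eta_j'').
$$

The reflected copies will cancel the response noise, whose series need not converge. The synthetic error is

$$
N=\sum_{j\ge1}Q_{j*}(W_j'+W_j'')_* .
$$

STEP 2. *Deconvolution of $N$.* We construct $h_0,h_1$ with $\mathbb E[h_l(x+N)]=g_l(x)$ on $K$. Under (E1), $N$ is bounded, and Lemma A.1(i) gives solutions all of whose derivatives are bounded. Under (E3), $N$ is sub-Gaussian. We apply Lemma A.1(ii) with $s+m$ derivatives and with $\rho_2\in(1,\rho)$ larger than the orders of $g_0,g_1$.

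Under (E2), split $N=N^X+N^\eta$ into the contributions of the predictors and of the errors. These are independent given $\mathbf D$, and $N^X$ is bounded. If $\nu$ is the characteristic function of $\eta_*$, then $N^\eta$ has conditional characteristic function $\Phi(t)=\prod_j\nu(Q_{j*}t)^2$.

By (18), the first $C\log(2+|t|)$ factors each have modulus at least $(2+|t|)^{-C}$, and the product of the others is bounded away from zero. Hence

$$
|1/\Phi(t)|\le\exp\{C\log^2(2+|t|)\}.
$$

A bound of this form also holds for each derivative of $1/\Phi$ in $(D_j,D_j')$, uniformly in $j$. Indeed, each such derivative of $\log\nu(Q_{i*}t)$ is at most $a^i$ times a polynomial in $|t|$.

Let $\hat h_l$ be given by Lemma A.1(i) for $N^X$, and set $h_l(x)=\int e^{it\cdot x}\hat h_l(t)\Phi(t)^{-1}dt$. Conditioning on $\mathbf D$ gives $\mathbb E[h_l(x+N)]=g_l(x)$. In this case $h_l$ depends on $\mathbf D$, and each of its derivatives in $(x,D_j,D_j')$ is bounded uniformly in $j$.

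In all cases, put $h(y,x)=h_0(x)+yh_1(x)$. Under (E1) and (E2), let $\rho_2$ be any number in $(0,\rho)$.

STEP 3. *Telescoping.* Let $N_j=\big(0,\sum_{i>j}Q_{i*}(W_i'+W_i'')_*\big)$, and define

$$
V_j(z)=\sum_{i\le j}Q_i(W_i+W_i'')+B_jz+N_j,\qquad g^{(j)}(z)=\mathbb E[h(V_j(z))].
$$

By Step 2, $g^{(0)}=g$ on $\mathbb R\times K$. Put

$$
R_j=\sum_{i<j}Q_i(W_i+W_i'')+Q_jW_j''+N_j .
$$

Then $V_j(z)=R_j+Q_j(D_j'z+W_j)$. On the other hand, $R_j+Q_j(D_jz+W_j')$ differs from $V_{j-1}(z)$ only in the response coordinate, by $Q_{j0}(W_j'+W_j'')_0$. Exchanging $(Z_j',\eta_j')$ with $(Z_j'',\eta_j'')$ reverses the sign of this difference, and leaves $V_{j-1}(z)$ and $\mathbf D$ unchanged. Since $h$ is affine in $y$,

$$
g^{(j-1)}(z)=\mathbb E\big[h\big(R_j+Q_j(D_jz+W_j')\big)\big].
$$

Define, with $\kappa=0$,

$$
k^{(j)}(d,d',v)=\pi_j(d)\pi_j'(d')\,\mathbb E[h(R_j+Q_jv)\mid D_j=d,\ D_j'=d'],
$$

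where conditioning means substituting $d,d'$ in the formulas. Given $(D_j,D_j')$, the pair $(W_j,W_j')$ is independent of $(R_j,\mathbf D)$. Therefore

$$
(19)\qquad Tk^{(j)}=g^{(j-1)}-g^{(j)} .
$$

STEP 4. *Summation.* Each derivative of $R_{j*}$ in $(d,d')$, including that of order zero, is bounded by

$$
C\sum_ia^i(1+|\eta_{i*}|+|\eta'_{i*}|+|\eta''_{i*}|).
$$

This variable has all moments, and it is sub-Gaussian under (E3). The corresponding derivatives of $R_{j0}$ are $O(A^j)$ in $L^2$, and those of $Q_j$ obey (18). Each differentiation in $x=v_*$ produces a coordinate of $Q_{j*}$ as a factor. By the Cauchy–Schwarz inequality,

$$
|\partial^\alpha_{d,d'}\partial_x^\gamma k_l^{(j)}(d,d',x)|\le CA^ja^{j|\gamma|}\exp(C|x|^{\rho_2}),\qquad |\alpha|+|\gamma|\le s+m .
$$

Let $P^{(j)}$ be the Taylor polynomial of $k^{(j)}$ in $x$ at the origin, of degree $m-1$. All these functions are supported in one compact set in $(d,d')$, and $\rho_2<\rho$. Taylor's formula therefore gives

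$$
\|k^{(j)}-P^{(j)}\|_{\mathcal H}\le C(Aa^m)^j .
$$

Thus $k=\sum_j(k^{(j)}-P^{(j)})$ converges in $\mathcal H$. For the same reason, $g^{(j)}$ differs from its Taylor polynomial of degree $m-1$ in $x$ by $O((Aa^m)^j)$ at each point. By (19),

$$
g-T\sum_{j\le i}(k^{(j)}-P^{(j)})=g^{(i)}+\sum_{j\le i}TP^{(j)} .
$$

Each $TP^{(j)}$ is a polynomial of degree less than $m$ in $x$ and is affine in $y$. Letting $i\to\infty$ shows that $g-Tk$ is a pointwise limit of such polynomials on $\mathbb R\times K$. They form a finite-dimensional space, so $g-Tk$ is itself such a polynomial. The polynomial case and (5) complete the proof. $\square$

PROOF OF THEOREM 2. Put $\Delta_n=\sqrt n(\hat T-T)$. By Lemma A.2 and the central limit theorem in Hilbert space, $\Delta_n$ is tight. For any $g\in\mathcal G$, let $\hat r=g-\hat\mu(g)-\hat T\hat k_g$. Applying $\mu$ and using (5) gives

$$
(20)\qquad \hat\mu(g)-\mu(g)=-\mu(\hat r)-n^{-1/2}\mu(\Delta_n\hat k_g).
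$$

Comparison with $(\theta,k)=(0,0)$ in (7) shows that $\|\hat r\|\le\|g\|$ and $\|\hat k_g\|\le\sqrt n\|g\|$. Hence $\|\hat\mu\|=O_P(1)$.

Now let $g=\mu(g)+Tk_g$. At $\theta=\mu(g)-n^{-1/2}c$ and $k=k_g-n^{-1/2}e$, the criterion in (7) equals

$$
\|c+Te-\Delta_nk_g+n^{-1/2}\Delta_ne\|^2+\|k_g-n^{-1/2}e\|^2 .
$$

The set $\mathbb R+T\mathcal H$ contains the polynomials, so it is dense in $\mathcal G$. Let $\epsilon>0$. By tightness, there are finitely many pairs $(c,e)$ such that, with probability at least $1-\epsilon$, one of them satisfies $\|c+Te-\Delta_nk_g\|\le\epsilon$. It follows that

$$
(21)\qquad n\|\hat r\|^2+\|\hat k_g\|^2\le\|k_g\|^2+o_P(1).
$$

In particular, $\|\hat k_g\|=O_P(1)$. By (20), $\hat\mu(g)\to\mu(g)$ in probability, and therefore $T(\hat k_g-k_g)=o_P(1)$.

Since $k_g$ has least norm, it lies in the closure of the range of $T^*$. Hence $\langle\hat k_g-k_g,k_g\rangle=o_P(1)$. Substituting this in (21) gives

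$$
(22)\qquad n\|\hat r\|^2+\|\hat k_g-k_g\|^2=o_P(1).
$$

Now (8) follows from (20), (22) and Lemma A.2.

To prove (9), condition on $Z_i=z$. Both terms in the second pair of braces in (15) have conditional mean $\mathbb E[\Gamma_r(D)D_r](z_r/\zeta_r-1)$, so they cancel. In $2\mu\{\Psi_1(D_i,W_i)k\}$, the two terms involving $k(\cdot)$ but not $W_i$ cancel in expectation, by symmetry. The remaining terms have conditional mean

$$
-\mathbb E\big[k(D,D',Dz+D'Z^\circ+\eta)-k(D',D,Dz+D'Z^\circ+\eta)\big]-\kappa(y-\mathbb E[Y])=-(Tk)(z).
$$

Taking $k=k_g$ gives (9). $\square$

The bound $\|\hat\mu\|=O_P(1)$ and convergence on polynomials also imply

$$
(23)\qquad \sup_{g\in\mathcal C}|\hat\mu(g)-\mu(g)|=o_P(1)\qquad\text{for every compact }\mathcal C\subset\mathcal G .
$$

PROOF OF THEOREM 3. Take $Y=1$ and $\eta_0=0$. Let $E_k$ be the uniform distance on $K$ from $g$ to the polynomials of degree at most $k$ in each variable. By Bernstein's theorem, geometric decay of $E_k$ would make $g$ analytic near $K$. There are therefore integers $k_i\ge4^i$, $i\ge2$, with

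$$
E_{k_i}\ge\exp(-4^{-i}k_i).
$$

By the Hahn–Banach theorem, there are probability measures $\mu_i^\pm$ on $K$ that agree on these polynomials for $k=k_i$ and satisfy $\mu_i^+(g)-\mu_i^-(g)=2E_{k_i}$.

Put $j_i=\lceil2^{-i}k_i\rceil$, and let $A$ be a large constant. Form the sum of one uniform variable on $[-1,1]$ and, for each $i$, of $j_i$ uniform variables on $[-A/k_i,A/k_i]$, all independent. The sum is centered, and it is bounded because $\sum j_i/k_i<\infty$. Its density $p$ is smooth. Differentiating each factor of the $i$th group once gives $\|p^{(j_i)}\|_\infty\le(k_i/A)^{j_i}$. Let $\eta_1,\dots,\eta_q$ be independent with density $p$.

Jackson's inequality states that a smooth function $F$ on a fixed interval is within $(C/k)^j\|F^{(j)}\|_\infty$ of a polynomial of degree $k$, provided $j\le k/2$ [Cheney (1966), Chapter 4]. For $A$ large, each function $x_r\mapsto p(w_r-\phi_r(u)x_r)$ is thus within $e^{-j_i}$ of a polynomial of degree $k_i$. Their product is within $Ce^{-j_i}$ of a polynomial on which $\mu_i^+$ and $\mu_i^-$ agree. Since $W$ is bounded, the distributions of $(U,W)$ under $\mu_i^+$ and $\mu_i^-$ are within $Ce^{-j_i}$ in total variation.

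Suppose that $\hat\theta_n$ has some polynomial rate at every distribution $\lambda$ on $K$ whose coordinate means are nonzero. Under total variation, these distributions form an open subset of a complete metric space. This subset is covered by the closed sets

$$
\mathcal F_m=\{\lambda:P_\lambda(|\hat\theta_n-\lambda(g)|>n^{-1/m})\le1/4\ \text{ for all }n\ge m\}.
$$

By Baire's theorem, some $\mathcal F_m$ contains a ball, with center $\lambda_0$ say. For a fixed small $t>0$, it then contains $(1-t)\lambda_0+t\mu_i^\pm$ for all $i$.

At sample size $n_i=\lceil e^{j_i/2}\rceil$, the total variation distance between the two sample distributions tends to zero. For large $i$, there is thus a sample at which $\hat\theta_{n_i}$ is within $n_i^{-1/m}$ of both targets. This implies

$$
t\exp(-4^{-i}k_i)\le n_i^{-1/m}\le\exp\{-2^{-i}k_i/(2m)\},
$$

which is false for large $i$. $\square$

PROOF OF THEOREM 4. As functions of $\beta$ with values in $\mathcal G$, the criterion $f^2-2yf$ is continuous and $g_\beta$ is continuously differentiable. By (23), the criterion defining $\tilde\beta$ converges uniformly to

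$$
\mathbb E[\{f(X,\beta)-f(X,\beta^0)\}^2]-\mathbb E[f^2(X,\beta^0)].
$$

Thus $\tilde\beta$ is consistent. Similarly, $\partial_\beta\hat\mu(g_\beta)$ converges uniformly to $\partial_\beta\mu(g_\beta)$, which is continuous and equals $-\Lambda$ at $\beta^0$. Theorem 2 gives $\hat\mu(g_{\beta^0})=O_P(n^{-1/2})$.

With probability tending to one, $\beta\mapsto\beta+\Lambda^{-1}\hat\mu(g_\beta)$ is therefore a contraction, with constant $1/2$, of a small fixed ball about $\beta^0$. Its fixed point is the only root of (10) in the ball and equals $\beta^0+O_P(n^{-1/2})$. By consistency of $\tilde\beta$, this root is $\hat\beta$ with probability tending to one. Expanding (10) and using (8),

$$
\sqrt n(\hat\beta-\beta^0)=\Lambda^{-1}\frac1{\sqrt n}\sum_i\xi_i(g_{\beta^0})+o_P(1).
$$

Finally, (9) gives $\Omega\ge\operatorname{Var}[g_{\beta^0}(Z)]$, which is positive definite by (A5). $\square$

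PROOF OF THEOREM 5. For a component $g$ of $g_{\beta^0}$,

$$
\hat\mu(\hat S_i\hat k_g)-\mu(S_ik_g)=\hat\mu\{(\hat S_i-S_i)\hat k_g\}+\hat\mu\{S_i(\hat k_g-k_g)\}+(\hat\mu-\mu)(S_ik_g).
$$

The first two terms have empirical mean square $o_P(1)$, by Lemma A.2, (22) and $\|\hat\mu\|=O_P(1)$. For the third, project $S_ik_g$ onto the first $m$ vectors of an orthonormal basis of $\mathcal G$. The projection contributes $o_P(1)$ by (23), and the remainder has arbitrarily small second moment for large $m$.

Writing $\hat\xi_i=\hat\xi_i(\beta^0)$, we conclude that $n^{-1}\sum_i|\hat\xi_i-\xi_i(g_{\beta^0})|^2=o_P(1)$. Since the $\hat\xi_i$ have average $\hat\mu(g_{\beta^0})$, it follows that

$$
(24)\qquad \frac1{\sqrt n}\sum_i\hat\xi_i\xrightarrow{\mathcal D}N(0,\Omega),\qquad \frac1n\sum_i\hat\xi_i\hat\xi_i^\tau\xrightarrow{P}\Omega,\qquad \max_i|\hat\xi_i|=o_P(n^{1/2}).
$$

If zero is not interior to the convex hull of the $\hat\xi_i$, some unit vector $v$ has $v\cdot\hat\xi_i\ge0$ for all $i$. In that event,

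$$
\frac1n\sum_i(v\cdot\hat\xi_i)^2\le\max_i|\hat\xi_i|\ \Big|\frac1n\sum_i\hat\xi_i\Big|=o_P(1).
$$

Because $\Omega$ is positive definite, the probability of this event tends to zero. This fact and (24) are the four hypotheses of Theorem 2.1 of Hjort, McKeague and Van Keilegom (2009). That theorem gives $\hat l(\beta^0)\xrightarrow{\mathcal D}V^\tau\Omega^{-1}V$ with $V\sim N(0,\Omega)$, which is the $\chi_p^2$ distribution. $\square$

## REFERENCES

Argañaraz, F. and Escanciano, J. C. (2025). Debiased machine learning for unobserved heterogeneity: High-dimensional panels and measurement error models. arXiv:2507.13788.

Beran, R. and Hall, P. (1992). Estimating coefficient distributions in random coefficient regressions. *Ann. Statist.* **20** 1970–1984.

Bonhomme, S. (2012). Functional differencing. *Econometrica* **80** 1337–1385.

Bravo, F., Escanciano, J. C. and Van Keilegom, I. (2020). Two-step semiparametric empirical likelihood inference. *Ann. Statist.* **48** 1–26.

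Butucea, C. and Taupin, M.-L. (2008). New M-estimators in semi-parametric regression with errors in variables. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 393–421.

Cheney, E. W. (1966). *Introduction to Approximation Theory*. McGraw-Hill, New York.

Cui, X., Guo, W., Lin, L. and Zhu, L. (2009). Covariate-adjusted nonlinear regression. *Ann. Statist.* **37** 1839–1870.

Delaigle, A., Hall, P. and Zhou, W.-X. (2016). Nonparametric covariate-adjusted regression. *Ann. Statist.* **44** 2190–2220.

Ehrenpreis, L. (1960). Solution of some problems of division. IV. *Amer. J. Math.* **82** 522–588.

Gassiat, É., Le Corff, S. and Lehéricy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* **50** 303–323.

Hjort, N. L., McKeague, I. W. and Van Keilegom, I. (2009). Extending the scope of empirical likelihood. *Ann. Statist.* **37** 1079–1111.

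Hörmander, L. (1962). On the range of convolution operators. *Ann. of Math.* **76** 148–170.

Hörmander, L. (1983). *The Analysis of Linear Partial Differential Operators I*. Springer, Berlin.

Martineau, A. (1967). Équations différentielles d'ordre infini. *Bull. Soc. Math. France* **95** 109–154.

Meister, A., Stadtmüller, U. and Wagner, C. (2010). Density deconvolution in a two-level heteroscedastic model with unknown error density. *Electron. J. Statist.* **4** 36–57.

Oates, C. J., Girolami, M. and Chopin, N. (2017). Control functionals for Monte Carlo integration. *J. Roy. Statist. Soc. Ser. B* **79** 695–718.

Santos, A. (2011). Instrumental variable methods for recovering continuous linear functionals. *J. Econometrics* **161** 129–146.

Schennach, S. M. (2004). Estimation of nonlinear models with measurement error. *Econometrica* **72** 33–75.

Schennach, S. M. (2007). Instrumental variable estimation of nonlinear errors-in-variables models. *Econometrica* **75** 201–239.

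Schennach, S. M. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. *J. Amer. Statist. Assoc.* **108** 177–186.

Şentürk, D. and Müller, H.-G. (2005). Covariate-adjusted regression. *Biometrika* **92** 75–89.

Severini, T. A. and Tripathi, G. (2012). Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. *J. Econometrics* **170** 491–498.

Xu, G., Liu, H., Tong, L. and Kailath, T. (1995). A least-squares approach to blind channel identification. *IEEE Trans. Signal Process.* **43** 2982–2993.

Zhang, J. (2019). Partial linear models with general distortion measurement errors. *Electron. J. Statist.* **13** 5360–5414.
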